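# Repulsion between compact orbits of the diagonal group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be the diagonal group acting on the space of unimodular lattices in $\mathbb R^n$, $n\ge3$. We show that the set of times which an $A$-orbit spends outside a small neighborhood of a compact orbit is either empty or of large-scale dimension at least $n-2+\theta$, where $\theta=\theta(n)>0$. This gives a partial negative answer to a question of Solan and Yifrach on approximating one periodic measure by others. For arithmetic quotients of $\mathbb R$-split groups, we show that such a gap exists exactly when every root kernel acts minimally on the compact orbit, a condition studied by An and Weiss.

## 1. Introduction

A compact orbit of a group action can be isolated in two senses. It may be that no other bounded orbit comes close to it, or that no other orbit spends most of its time close to it. In rank one both properties fail for closed geodesics. In higher rank the first is classical. This paper concerns the second.

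Consider first $G=\mathrm{SL}_n(\mathbb R)$, $n\ge3$, $\Gamma=\mathrm{SL}_n(\mathbb Z)$ and $X=G/\Gamma$, and let $A$ be the group of positive diagonal matrices. The central problem on this action goes back to Cassels and Swinnerton-Dyer [CS].

**Conjecture 1** (Margulis [M]). *Every bounded $A$-orbit in $X$ is compact.*

Cassels and Swinnerton-Dyer for $n=3$, and Lindenstrauss and Weiss [LW] in general, proved that a bounded orbit cannot accumulate on a different compact orbit. An and Weiss [AW] reformulated Conjecture 1 in terms of minimal sets. One of their equivalent statements is that the kernel $A_\alpha$ of each root $\alpha$ acts minimally on each compact $A$-minimal set. Einsiedler, Katok and Lindenstrauss [EKL] showed that the bounded orbits fill a set of dimension $n-1$. Analogues of the conjecture fail over function fields [HS] and for the symplectic group [WW].

Less is known about isolation of the invariant probability measure $m_T$ on a compact orbit $T$. Solan and Yifrach [SY] showed that other compact orbits can spend a fixed positive proportion of their volume arbitrarily near $T$. They asked whether $m_T$ can be a limit of the measures on other compact orbits ([SY, Open Question 1.12]; see also [GWW]).

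To state our results, write $\mathfrak g=\mathfrak a\oplus\mathfrak r$, where $\mathfrak a=\operatorname{Lie}(A)$ and $\mathfrak r$ is the sum of the root spaces $\mathfrak g_\alpha=\mathbb Re_\alpha$, $\alpha\in\Phi$. For $Z=\sum Z_\alpha e_\alpha$ put $\|Z\|=\max|Z_\alpha|$. If $Y$ is a finite union of compact orbits, its *tube* of radius $\delta$ is
$$U=\{\exp(Z)y:\ y\in Y,\ Z\in\mathfrak r,\ \|Z\|<\delta\}.$$
For $x\in X$ let
$$E(x)=\{t\in\mathfrak a:\ \exp(t)x\notin U\}.$$
We give $\mathfrak a$ the Killing norm and write $B(t,R)$ for its open balls. For a compact orbit $T=Ag\Gamma$, let $D(T)$ be the covolume of $\mathfrak a\cap\operatorname{Ad}(g)\mathfrak g_{\mathbb Z}$ in $\mathfrak a$. This is essentially the square root of the discriminant used in [ELMV].

**Theorem 2.** *For each $n\ge3$ there is $\theta\in(0,1)$ with the following property. Let $Y\subset X$ be a finite union of compact $A$-orbits, and let $U$ be a sufficiently small tube around $Y$. Then there is $c>0$ such that:*

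*(a) For all $x\notin U$ and $R\ge1$,*
$$\operatorname{vol}\big(E(x)\cap B(0,R)\big)\ge cR^{\,n-2+\theta}.$$

*(b) Every compact orbit $T\not\subset Y$ satisfies*
$$m_T(X\smallsetminus U)\ge c\,\big(\log(2+D(T))\big)^{\theta-1}.$$

*(c) For every $N$ there is $\varepsilon>0$ such that, for every compact orbit $T\not\subset Y$, any $N$ connected components of $T\cap U$ have total $m_T$-measure at most $1-\varepsilon$.*

With $\theta=0$, parts (a) and (b) follow from convexity and the separation of compact orbits. The gain $\theta>0$ and part (c) are higher rank phenomena. By (c), the question of Solan and Yifrach has a negative answer for every sequence of compact orbits which pass through the tube a bounded number of times.

We do not settle Conjecture 1, and we do not answer the question of [SY] in full. Our method does not exclude orbits which pass through the tube on an unbounded number of different scales.

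We now turn to the general case. Let $\mathbf G$ be a connected semisimple $\mathbb Q$-group which is split over $\mathbb R$ and has rank $d\ge2$. Let $G=\mathbf G(\mathbb R)^0$, let $\Gamma\subset G\cap\mathbf G(\mathbb Q)$ be an arithmetic lattice, and let $A$ be a maximal connected $\mathbb R$-diagonalizable subgroup. Fix a $\Gamma$-invariant lattice $\mathfrak g_{\mathbb Z}\subset\mathfrak g_{\mathbb Q}$. The definitions above then make sense on $X=G/\Gamma$, and the condition of An and Weiss is exactly what governs the gap.

**Theorem 3.** *For a compact $A$-orbit $Y\subset G/\Gamma$ the following are equivalent.*

*(i) For every root $\alpha$, the group $A_\alpha$ acts minimally on $Y$.*

*(ii) For every sufficiently small tube $U$ there are $c,\theta>0$ such that $\operatorname{vol}(E(x)\cap B(0,R))\ge cR^{d-1+\theta}$ for all $x\notin U$ and $R\ge1$.*

*(iii) For every sufficiently small tube $U$, the conclusion of Theorem 2(c) holds.*

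Both theorems rest on the following statement, which holds at every pair of scales.

**Theorem 4.** *There is $\theta\in(0,1)$, depending only on $\mathfrak g$, with the following property. Let $Y$ be a finite union of compact orbits satisfying (i), and let $U$ be a sufficiently small tube around $Y$. Then there is $c>0$ such that for all $x\in X$, $t\in E(x)$ and $1\le s\le R$, the set $E(x)\cap B(t,R)$ contains at least $c(R/s)^{d-1+\theta}$ points at mutual distances at least $2s$.*

The complement of $E(x)$ is a disjoint union of convex polyhedra. We first show that two of them cannot face each other across a thin gap (Proposition 6). This is a Liouville argument like the one which separates compact orbits in [ELMV], applied to a root kernel in place of the whole torus. We then show that the residual set of any such packing has dimension larger than $d-1$. This step is in the spirit of Larman's theorem on disk packings [L], and it borrows an idea from the theory of Caccioppoli partitions [AFP, §4.4].

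## 2. Consequences for the $A$-action

In this section we describe the visits of an orbit to a tube, and deduce Theorem 2 from Theorem 4. We work in the general setting throughout.

Let $Y$ be a finite union of compact orbits. It is a compact submanifold of $X$, and $\mathfrak r$ is complementary to its tangent spaces. Hence there is $\delta_0\in(0,1)$ such that $(Z,y)\mapsto\exp(Z)y$ maps $\{\|Z\|<2\delta_0\}\times Y$ diffeomorphically onto an open set.

Fix a regular element $H_0\in\mathfrak a$, and let $\Psi(Z)$ be the $\mathfrak r$-component of $\operatorname{Ad}(\exp Z)H_0$. The map $\Psi:\mathfrak r\to\mathfrak r$ commutes with $\operatorname{Ad}(A)$, and its derivative at $0$ is the invertible map $-\operatorname{ad}H_0$. After decreasing $\delta_0$, we may assume that on $\{\|Z\|\le\delta_0\}$ the map $\Psi$ is injective and satisfies
$$C_1^{-1}\|Z\|\le\|\Psi(Z)\|\le C_1\|Z\|.\tag{1}$$

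Put $b=\max_\alpha|\alpha|$. We call the tube of radius $\delta$ *sufficiently small* if:

- $C_1^2\delta<\delta_0$ and $e^{3b}\delta<\delta_0$;
- whenever $\|Z\|,\|Z'\|<\delta$ and $H_1\ne H_0$ lies in the Weyl orbit of $H_0$, the vectors $\operatorname{Ad}(\exp Z)H_0$ and $\operatorname{Ad}(\exp Z')H_1$ have different $\mathfrak a$-components.

A *passage* of $x$ is a connected component of $\mathfrak a\smallsetminus E(x)$.

**Lemma 5.** *If $\exp(p)x=\exp(Z)y$ with $y\in Y$ and $\|Z\|<\delta$, then the passage containing $p$ is the convex polyhedron*
$$P=\{t\in\mathfrak a:\ |Z_\alpha|e^{\alpha(t-p)}<\delta\ \text{ for all }\alpha\in\Phi\}.\tag{2}$$
*If $t\in E(x)$, then $E(x)$ contains at least half of $B(t,1)$.*

*Proof.* We have
$$\exp(t)x=\exp\big(\operatorname{Ad}(\exp(t-p))Z\big)\exp(t-p)y.$$
This point lies in $U$ for $t\in P$. By uniqueness of the coordinates $(Z,y)$, it lies outside $U$ for $t\in\partial P$. This proves the first assertion.

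The same uniqueness shows that every point outside $P$ and within distance $3$ of $P$ belongs to $E(x)$. So $B(t,1)$ meets at most one passage. That passage is convex and omits $t$, which gives the second assertion. ∎

We will use two Borel functions on $X$. The *depth* of $x$ is $\rho(x)=\operatorname{dist}(0,E(x))$. The *size* $\sigma(x)$ is the inradius of the passage containing $0$, with $\sigma(x)=0$ for $x\notin U$. Clearly $\rho\le\sigma$ and $\rho(\exp(t)x)=\operatorname{dist}(t,E(x))$.

*Proof of Theorem 2.* For $\mathrm{SL}_n(\mathbb R)/\mathrm{SL}_n(\mathbb Z)$ with $n\ge3$, every compact orbit satisfies (i), by [LW, Step 6.1]. We prove (a)–(c), with $d-1$ in place of $n-2$, for any $Y$ and $U$ as in Theorem 4. The constants $c,C>0$ may change from line to line.

(a) For $R\le2$ this follows from Lemma 5. For $R>2$, Theorem 4 gives at least $cR^{d-1+\theta}$ disjoint unit balls centered in $E(x)\cap B(0,R/2)$. At least half of each lies in $E(x)$.

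Before continuing, we record three inequalities, valid for every $A$-invariant probability measure $\mu$ and all $1\le s\le L$:
$$\mu(X\smallsetminus U)\ge cL^{\theta-1}\mu\{\rho\le L\},\tag{3}$$
$$\mu\{\rho\le s\}\ge c(s/L)^{1-\theta}\mu\{\rho\le L\},\tag{4}$$
$$\mu\{\rho\le s,\ \sigma\ge L\}\le Cs/L.\tag{5}$$
They come from the identity
$$\mu(S)\operatorname{vol}(B)=\int\operatorname{vol}\{t\in B:\exp(t)x\in S\}\,d\mu(x).$$
If $\rho(x)\le L$, then $B(0,2L)$ contains a ball of radius $L$ centered in $E(x)$. Taking $B=B(0,2L)$, we obtain (3) from (a) and (4) from Theorem 4.

For (5) take $B=B(0,L)$. Let $P=\{t:\alpha(t)<b_\alpha,\ \alpha\in\Phi\}$ be a passage of inradius at least $L$ which meets $B$. The polyhedron
$$P^-=\{t:\alpha(t)\le b_\alpha-|\alpha|L/2,\ \alpha\in\Phi\}$$
is nonempty. Hoffman's lemma [H] says that the distance from a point to a nonempty polyhedron is at most a constant, depending only on the linear forms, times the largest violation of a defining inequality. So every point of $P$ is within $CL$ of $P^-$, and $P$ contains a ball of radius $L/2$ inside $B(0,CL)$. Passages are disjoint, so the number of such $P$ is bounded. In each of them, the points of $B$ within distance $s$ of $\partial P$ have volume at most $CsL^{d-1}$. This proves (5).

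(b) Fix a compact set $\Omega\subset G$ whose image in $X$ is $Y$. Let $x=\exp(Z)h\Gamma\in T\cap U$ with $h\in\Omega$. Then $Z\ne0$, so by (1) the element $\exp(-Z)$ does not normalize $\mathfrak a$. The subspaces $\operatorname{Ad}(h^{-1})\mathfrak a$ and $\operatorname{Ad}(h^{-1}\exp(-Z))\mathfrak a$ are therefore distinct. Both are rational (see Step 1 in §3).

Let $v,v'\in\bigwedge^d\mathfrak g_{\mathbb Z}$ be primitive vectors representing them. Then $|v|\le C$ and $|v'|\le CD(T)$, and the angle between the lines they span is at most $C\|Z\|$. Since $v\wedge v'$ is a nonzero integral vector, we get $\|Z\|\ge c/D(T)$. By (2), it follows that $\rho\le C\log(2+D(T))$ on $T$. Now apply (3).

(c) Suppose the assertion fails. Then there are compact orbits $T_k\not\subset Y$, with measures $\mu_k$, in which at most $N$ components of $T_k\cap U$ have total measure tending to $1$. The function $\sigma$ is constant on each component, and it is finite by the proof of (b).

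Order the chosen components by increasing size, and pass to a subsequence along which their number is constant and their measures converge. Take the first component whose limiting measure $m$ is positive, and let $L_k$ be its size. Then
$$\mu_k\{\sigma<L_k\}\to0,\qquad \liminf_k\mu_k\{\rho\le L_k\}\ge m.$$
Since $\mu_k(X\smallsetminus U)\to0$, inequality (3) forces $L_k\to\infty$. Fix $\eta\in(0,1)$ and apply (4) and (5) with $L=L_k$ and $s=\eta L_k$. In the limit we obtain
$$cm\,\eta^{1-\theta}\le C\eta,$$
which is false for small $\eta$. ∎

## 3. Proof of Theorem 4

A *root polyhedron* is a nonempty set of the form $\{t:\alpha(t)<b_\alpha,\ \alpha\in\Phi\}$, where $b_\alpha=\infty$ is allowed. A *wall disk* of radius $r$ is a set
$$t+\{u\in\ker\alpha:\ |u|\le r\},\qquad t\in\mathfrak a,\ \alpha\in\Phi.$$
We call a family of disjoint root polyhedra *$(C_0,w_0)$-repelling* if, for every $w\ge w_0$, no wall disk of radius $C_0w$ lies in the open $w$-neighborhoods of two different members.

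**Proposition 6.** *There is $C_0$, depending only on $\mathfrak g$, with the following property. For $Y$ and $U$ as in Theorem 4 there is $w_0\ge1$ such that, for every $x\in X$, the passages of $x$ form a $(C_0,w_0)$-repelling family.*

*Proof.* Write $Y=\bigcup_iAh_i\Gamma$. Choose a compact set $A_0\subset A$ such that $\Omega=\bigcup_iA_0h_i$ projects onto $Y$. Implied constants may depend on $Y$.

**Step 1.** We collect the arithmetic facts we need. The group $\Gamma\cap h_i^{-1}Ah_i$ is a lattice in $h_i^{-1}Ah_i$. Its Zariski closure is therefore a maximal $\mathbb Q$-torus $\mathbf S_i$, with Lie algebra $\operatorname{Ad}(h_i^{-1})\mathfrak a$.

A $\mathbb Q$-torus has compact quotient by its integer points if and only if it is $\mathbb Q$-anisotropic [BH]. So $\mathbf S_i$ is anisotropic, and so are its $\mathbb Q$-subtori. If the subspace $\operatorname{Ad}(h_i^{-1})\ker\alpha$ were rational, the corresponding subtorus would be defined over $\mathbb Q$, and the orbit $A_\alpha h_i\Gamma$ would be compact. This contradicts (i). Thus
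$$\operatorname{Ad}(h_i^{-1})\ker\alpha\ \text{ is not a rational subspace, for any }\alpha\in\Phi.\tag{6}$$

For each $\alpha$, fix a basis of $\ker\alpha$ consisting of vectors on which all roots take integer values. Let $H$ be one of these vectors. The absolute Galois group permutes the roots of $\mathbf S_i$, and the kernel of this action fixes $\operatorname{Ad}(h_i^{-1})H$. Hence the coordinates of this vector, in a basis of $\mathfrak g_{\mathbb Z}$, lie in a number field of degree at most $|\Phi|!$. Note also that $\operatorname{Ad}(h^{-1})H$ takes only finitely many values as $h$ ranges over $\Omega$.

Put $m=(|\Phi|!)^2$. Let $\kappa$ be the least norm of a restriction $\beta|_{\ker\alpha}$, over all roots $\beta\ne\pm\alpha$. It is positive because $\Phi$ is reduced. Define
$$C_0=\frac{2b(m+1)+1}{\kappa}.$$

**Step 2.** Suppose that a wall disk of radius $C_0w$, parallel to $\ker\alpha$, lies in the $w$-neighborhoods of passages $P$ and $P'$. We must show that $P=P'$ when $w$ is large.

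After moving $x$ along its orbit, we may assume that the disk is centered at $0$. Choose $p\in P$ and $p'\in P'$ of norm less than $w$. We can write $x=g\Gamma$ in such a way that
$$\exp(p)g=\exp(Z)h,\qquad \exp(p')g=\exp(Z')h'\gamma,\tag{7}$$
where $h,h'\in\Omega$, $\gamma\in\Gamma$ and $\|Z\|,\|Z'\|<\delta$. It follows that $\operatorname{Ad}(\gamma^{-1})$ has norm $O(e^{2bw})$.

Let $\beta\ne\pm\alpha$. The disk contains a point $u$ with $\beta(u)\ge\kappa C_0w$, and this point is within $w$ of both $P$ and $P'$. By (2),
$$|Z_\beta|,\ |Z'_\beta|\le\epsilon:=e^{(2b-\kappa C_0)w}.$$
Let $H$ be one of the basis vectors of $\ker\alpha$. Since $\mathfrak g_{\pm\alpha}$ commute with $H$, we have $\operatorname{Ad}(\exp(-Z))H=H+O(\epsilon)$, and likewise for $Z'$. Computing $\operatorname{Ad}(g^{-1})H$ from each equation in (7), we find
$$\xi:=\operatorname{Ad}(h^{-1})H-\operatorname{Ad}(\gamma^{-1})\operatorname{Ad}(h'^{-1})H=O(\epsilon e^{2bw})=O\big(e^{-w}e^{-2b(m-1)w}\big).$$

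By Step 1, the coordinates of $\xi$ lie in a number field of degree at most $m$. They become algebraic integers after multiplication by an integer depending only on $Y$, and all their conjugates are $O(e^{2bw})$. Taking norms shows that a nonzero coordinate has absolute value $\gg e^{-2b(m-1)w}$. So there is $w_0$ such that $\xi=0$ whenever $w\ge w_0$.

**Step 3.** Assume $w\ge w_0$. By Step 2, the rational subspaces $\operatorname{Ad}(h^{-1})\mathfrak a$ and $\operatorname{Ad}((h'\gamma)^{-1})\mathfrak a$ both contain $\operatorname{Ad}(h^{-1})\ker\alpha$, which has codimension one in each. Their intersection is rational, so by (6) they are equal. Thus $\nu=h'\gamma h^{-1}$ normalizes $\mathfrak a$.

From (7) we have $\exp(p'-p)\exp(Z)=\exp(Z')\nu$, and hence
$$\operatorname{Ad}(\exp(p'-p))\operatorname{Ad}(\exp Z)H_0=\operatorname{Ad}(\exp Z')\operatorname{Ad}(\nu)H_0.$$
Comparing $\mathfrak a$-components and using the choice of $\delta$, we get $\operatorname{Ad}(\nu)H_0=H_0$. For $0\le\tau\le1$ put
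$$Z_\tau=\operatorname{Ad}\big(\exp(\tau(p'-p))\big)Z.$$
Comparing $\mathfrak r$-components gives $\Psi(Z_1)=\Psi(Z')$.

The function $\tau\mapsto\|\Psi(Z_\tau)\|$ is a maximum of exponentials, so it is convex. It is at most $C_1\delta$ at both endpoints, and therefore on all of $[0,1]$. By (1) and the inequality $C_1^2\delta<\delta_0$, the norm $\|Z_\tau\|$ never reaches $\delta_0$. Injectivity of $\Psi$ now gives $Z_1=Z'$. In particular $\|Z_1\|<\delta$, so $p'\in P$ by (2), and $P=P'$. ∎

The rest of the proof is Euclidean geometry. The *residual set* of a family of disjoint root polyhedra is the complement of their union.

**Proposition 7.** *Given $C_0$ and $M$, there is $K\ge1$, depending only on $\Phi$, $C_0$ and $M$, with the following property. Let $E$ be the residual set of a $(C_0,w_0)$-repelling family, let $t\in E$, and let $r\ge Kw_0$. Then $E\cap B(t,2r)$ contains at least $MK^{d-1}$ points at mutual distances at least $r/K$.*

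*Proof.* Suppose there is a counterexample for every $K=k\in\mathbb N$. After translating and rescaling, we obtain $(C_0,1/k)$-repelling families with residual sets $E_k\ni0$, such that $E_k\cap B(0,2)$ is covered by $Mk^{d-1}$ balls of radius $1/k$.

Put $B=B(0,1)$. The set of points of $B$ within distance $1/k$ of $E_k\cup\partial B$ then has volume at most $M'/k$, where $M'$ does not depend on $k$. Let $\mathcal Q_k$ be the collection of nonempty intersections of $B$ with members of the $k$-th family.

**Step 1.** We bound the volume of the small pieces. Let $Q$ be a bounded open convex set with inradius $r(Q)$. The surface area of its inner parallel body at distance $u$ is nonincreasing in $u$, and its integral over $0<u<r(Q)$ is $\operatorname{vol}Q$. Hence the points of $Q$ within distance $s$ of $\partial Q$ have volume at least $\min(1,s/r(Q))\operatorname{vol}Q$.

For $Q\in\mathcal Q_k$ we have $\partial Q\subset E_k\cup\partial B$. Taking $s=1/k$ and summing gives
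$$\sum_{Q\in\mathcal Q_k}\frac{\operatorname{vol}Q}{\max(r(Q),1/k)}\le M'.\tag{8}$$
So for $\eta\ge1/k$, the members of $\mathcal Q_k$ with $r(Q)\le\eta$ have total volume at most $M'\eta$. There are at most $\eta^{-d}$ other members.

**Step 2.** We pass to a limit. List the members of $\mathcal Q_k$ as $Q_k^1,Q_k^2,\dots$ in order of decreasing inradius. We have
$$Q_k^j=B\cap\{t:\alpha(t)<c^j_{\alpha,k},\ \alpha\in\Phi\},\qquad c^j_{\alpha,k}=\sup_{Q^j_k}\alpha.$$
Pass to a subsequence such that, for each $j$, either $Q_k^j$ is eventually undefined, or it is eventually defined and each $c^j_{\alpha,k}$ converges to a limit $c_\alpha^j$. In the latter case put
$$Q^j=\overline B\cap\{t:\alpha(t)\le c^j_\alpha,\ \alpha\in\Phi\}.$$

If $Q^j$ has empty interior, then $\operatorname{vol}Q^j_k\to0$, and we discard the index $j$. For the remaining indices, $Q_k^j\to Q^j$ in the Hausdorff distance, so volumes and inradii converge. The sets $Q^j$ have disjoint interiors. By Step 1 and the fact that $\operatorname{vol}(E_k\cap B)\to0$, they cover $B$ up to a null set.

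Moreover, (8) gives $\sum_j\operatorname{vol}(Q^j)/r(Q^j)\le M'$. Every convex body satisfies $d\cdot\operatorname{vol}Q\ge r(Q)\operatorname{area}(\partial Q)$, as one sees by taking cones from an incenter. Therefore
$$\sum_j\operatorname{area}(\partial Q^j)<\infty.\tag{9}$$

**Step 3.** We find two pieces in contact along a wall disk. Fix one of the remaining indices $i$. Since $0\notin Q_k^i$, the point $0$ is not interior to $Q^i$. Hence $\partial Q^i\cap B$ contains a wall disk $F$ of positive radius.

Consider the lines orthogonal to $F$. By (9) and the Borel–Cantelli lemma, almost every such line meets only finitely many $Q^j$. By Fubini's theorem, for almost every such line these finitely many closed sets cover almost all, and hence all, of its intersection with $B$.

Suppose the line through $z\in F$ has both properties. The points just beyond $z$ lie outside $Q^i$, so $z\in Q^j$ for some $j\ne i$. Thus for some $j\ne i$ the convex set $F\cap Q^j$ has positive $(d-1)$-dimensional measure. It therefore contains a wall disk $F'$, of radius $r'>0$ say.

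Put $w=r'/C_0$. For large $k$ we have $w\ge1/k$, and $F'$ lies in the $w$-neighborhoods of both $Q_k^i$ and $Q^j_k$. This contradicts the repelling property. ∎

*Proof of Theorem 4.* Let $C_0$ and $w_0$ be given by Proposition 6, and let $K$ be given by Proposition 7 with $M=2\cdot20^{d-1}$. Put
$$\lambda=20K,\qquad\theta=\frac{\log2}{\log\lambda},$$
so that $MK^{d-1}=\lambda^{d-1+\theta}$. Note that $\theta$ depends only on $\mathfrak g$.

At the cost of changing $c$, we may assume $w_0\le s\le R/4$. Put $r_i=\lambda^{-i}R/4$, and let $j$ be the largest integer with $r_j\ge s$.

We build a tree of points of $E(x)$ with root $t$. For a point $z$ of generation $i<j$ we have $r_i\ge Kw_0$. So Proposition 7 provides at least $\lambda^{d-1+\theta}$ children of $z$ in $E(x)\cap B(z,2r_i)$, at mutual distances at least $r_i/K=20r_{i+1}$.

All descendants of a point of generation $i$ lie at distance less than $4r_i$ from it. Hence descendants of different children of $z$ are at least $12r_{i+1}$ apart. Generation $j$ therefore consists of at least
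$$\lambda^{j(d-1+\theta)}\ge\Big(\frac{R}{4\lambda s}\Big)^{d-1+\theta}$$
points of $E(x)\cap B(t,R)$, at mutual distances at least $2s$. ∎

## 4. Proof of Theorem 3

The implications (i) ⟹ (ii) and (i) ⟹ (iii) were proved in §2. Suppose now that $A_\alpha$ does not act minimally on $Y$ for some root $\alpha$. We show that (ii) and (iii) both fail, using a rank one factor as in the example of Rees [LW, §5].

After conjugating $\Gamma$ and the $\mathbb Q$-structure, we may assume that $Y=A\Gamma/\Gamma$. A hyperplane whose image in a torus is not dense has compact image, so $A_\alpha\cap\Gamma$ is a lattice in $A_\alpha$. The centralizer of $A_\alpha$ in $\mathbf G$ is therefore defined over $\mathbb Q$, and so is its derived group $\mathbf H$. The Lie algebra of $\mathbf H$ is the copy of $\mathfrak{sl}_2(\mathbb R)$ generated by $\mathfrak g_{\pm\alpha}$.

Put $H=\mathbf H(\mathbb R)^0$, $\Gamma_H=H\cap\Gamma$ and $A_H=A\cap H$. Then $A=A_\alpha\times A_H$, and $\Gamma_H$ is a lattice in $H$ by [BH]. The group $A_H$ is the identity component of the real points of a $\mathbb Q$-subtorus of the anisotropic torus attached to $Y$. Hence $O=A_H\Gamma_H/\Gamma_H$ is a periodic orbit.

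Let $\pi:H/\Gamma_H\to X$ be the natural map, and let $U$ be a sufficiently small tube of radius $\delta$. The set
$$V=\{\exp(Z)o:\ o\in O,\ Z\in\mathfrak g_\alpha\oplus\mathfrak g_{-\alpha},\ \|Z\|<\delta\}$$
is a neighborhood of $O$. Since $A_\alpha$ commutes with $H$, and since the coordinates in the tube are unique, we have
$$A_\alpha\pi(V)\subset U,\qquad\pi(V\smallsetminus O)\cap Y=\varnothing.\tag{10}$$

The unstable horocycle through a point of $O$ is not periodic, so it is dense in $H/\Gamma_H$ [DS]. It therefore crosses the weak stable manifold of $O$ at a point $z\notin O$. The $A_H$-orbit of $z$ approaches $O$ in both directions.

By (10), we have $\pi(z)\notin Y$, and $E(\pi(z))$ lies in a slab $\{|\alpha(t)|\le C\}$. By (2), this set is nonempty. So some $x\in A\pi(z)$ lies outside $U$, and for this point
$$\operatorname{vol}\big(E(x)\cap B(0,R)\big)=O(R^{d-1}).$$
Thus (ii) fails.

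Next, follow a fixed long segment of the orbit of $z$, with both ends very near $O$, and then go $k$ times around $O$. The Anosov closing lemma yields periodic orbits $O_k\ne O$. Each consists of a single arc in $V$, whose length tends to infinity with $k$, and a remainder of bounded length.

The set $T_k=A_\alpha\pi(O_k)$ is a compact $A$-orbit, and it differs from $Y$ by (10). Its invariant measure is the image of the product measure on $A_\alpha/(A_\alpha\cap\Gamma)\times O_k$. The long arc sweeps out, under $A_\alpha$, a connected subset of $T_k\cap U$ whose measure tends to $1$. Thus (iii) fails already for $N=1$. ∎
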